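\documentclass[a4paper,leqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\g}{\mathfrak g}
\newcommand{\bx}{\bar\xi}
\def\d{{\partial}}
\def\eps{\varepsilon}
\def\si{\sigma}
\def\le{\leqslant}
\def\ge{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title[Sharp threshold for a log-modified wave equation]{On the sharp threshold for a log-modified defocusing wave equation in three spatial dimensions}
\author{Claude}
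\date{Autonomous unpublished manuscript}

\begin{abstract}
We study radial solutions of defocusing wave equations and systems on $\R^3$ whose nonlinearity exceeds the energy critical quintic one by a factor $\ln^\alpha|u|$. We prove that smooth data lead to global solutions whenever $\alpha\le 5$. The previously known range was $\alpha\le 4/3$. For every $\alpha>5$ we construct a defocusing system, with a nonlinearity that differs from the model one by an arbitrarily small relative error, for which some smooth, radial, compactly supported data blow up in finite time. Hence $\alpha=5$ is the exact threshold in the class of systems considered.
\end{abstract}

\subjclass[2020]{35L71, 35B44, 35A01}
\keywords{Nonlinear wave equation, logarithmic supercriticality, global regularity, blow-up}

\maketitle

\section{Introduction}\label{sec:intro}

The subject of this article is the semilinear wave equation
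\begin{equation}\label{eq:nlw}
\left\{
\begin{aligned}
 & \Box u+f(u)=0,\quad \Box=\d_t^2-\Delta,\quad x\in\R^3,\\
 & u(0,x)=u_0(x),\quad \d_tu(0,x)=u_1(x).
\end{aligned}
\right.
\end{equation}
Here $u$ takes values in $\R^m$ and $f=\nabla F$, for a potential $F$ which behaves at infinity like
\[
F_\alpha(z)=|z|^6\ln^\alpha(2+|z|^2),\quad \alpha\ge0.
\]
Regular solutions conserve the {\it energy}
\[
\int_{\R^3}\Big(\frac12|\d_tu|^2+\frac12|\nabla u|^2+F(u)\Big)\,dx .
\]
For $F=F_0$, both the equation and the energy are invariant under the scaling $u\mapsto\lambda^{1/2}u(\lambda t,\lambda x)$. Global regularity in this {\it energy critical} case is due to Struwe \cite{Struwe} for radial data and to Grillakis \cite{Grillakis} in general, see also \cite{ShSt}.

For $\alpha>0$ the problem is {\it supercritical}, though by less than any power. Tao \cite{Tao07} proved that radial solutions remain smooth for $f(u)=u^5\ln^\alpha(2+u^2)$ with $\alpha=1$. Shih \cite{Shih} extended this to $\alpha\le4/3$, and to our knowledge this exponent has not been improved since. Other slightly supercritical results are those of Roy \cite{Roy} (a small power of $\ln\ln$, general data), Bulut and Dodson \cite{BuDo} (partial symmetry, four dimensions), and Colombo and Haffter \cite{CoHa} (powers close to $5$, depending on the data). In the opposite direction, Tao \cite{Tao16} constructed, for every $p>5$, a defocusing system on $\R^3$ with a nonlinearity of degree $p$ whose solutions can blow up. In higher dimensions blow-up is now known for real scalar equations as well, see \cite{CIP,SWZ}.

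These works leave a gap between the factors $\ln^{4/3}|u|$ and $|u|^\eps$. Is every power of the logarithm harmless for radial solutions, and if not, where does regularity end? We answer this for the following class of potentials.

\begin{definition}\label{def:class}
We write $F\in\mathcal F_\alpha$ if $F\in C^5(\R^m;\R)$, $F(0)=0$, $f(0)=0$, and there is $A>0$ such that for $|z|\ge A$,
\[
F(z)\ge A^{-1}F_\alpha(z),\qquad |z|\,|f(z)|\le AF_\alpha(z),\qquad z\cdot f(z)\ge4F(z).
\]
\end{definition}

The last inequality is the usual sign condition in the dilation identity. The class contains $F_\alpha$ and the potential of $u^5\ln^\alpha(2+u^2)$. For $\alpha=1,3,5$ it also contains the sign-indefinite potential of $u|u|^4(\ln|u|^2)^\alpha$, $u\in\C$. We begin with the positive result.

\begin{theorem}[Global regularity]\label{thm:global}
Let $m\ge1$, $0\le\alpha\le5$ and $F\in\mathcal F_\alpha$. For all radial $u_0,u_1\in C^\infty(\R^3;\R^m)$, equation \eqref{eq:nlw} has a unique solution $u\in C^2(\R\times\R^3;\R^m)$. It is smooth if $F$ is smooth.
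\end{theorem}

The exponent $5$ cannot be raised, even for nonlinearities close to the model.

\begin{theorem}[Finite time blow-up]\label{thm:blowup}
Let $m=84$, $\alpha>5$ and $0<\eps\le1/4$. There is a smooth potential $F\in\mathcal F_\alpha$ satisfying
\begin{equation}\label{eq:close}
|F-F_\alpha|\le\eps,\qquad |\nabla F-\nabla F_\alpha|\le\eps|\nabla F_\alpha|\quad\text{on }\R^m,
\end{equation}
and there are radial $u_0,u_1\in C_c^\infty(\R^3;\R^m)$, such that the solution to \eqref{eq:nlw} becomes unbounded in finite time.
\end{theorem}

Thus radial global regularity holds throughout $\mathcal F_\alpha$, for all $m$, {\it if and only if} $\alpha\le5$. We know of no earlier example of blow-up for a logarithmically supercritical defocusing wave equation on $\R^3$.

\begin{remark}
Theorem \ref{thm:blowup} concerns systems, and it gives no bound on the second derivatives of $F$ (Theorem \ref{thm:global} requires none). It does not decide whether the scalar equation with $f(u)=u^5\ln^\alpha(2+u^2)$ blows up for $\alpha>5$. It does show that a proof of regularity for that equation has to use more than the size of $F$ and $f$ and the sign condition.
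\end{remark}

A log-modified critical nonlinearity is also treated by Carles and Sparber \cite{CaSp}, for the cubic Schr\"odinger equation in the plane. They absorb the part of the potential with the wrong sign into a lower order term. They also rescale by a power of the logarithm, so that the critical equation re-emerges with a slowly varying coupling. A similar picture holds here near a hypothetical singularity. At distance $e^{-k}$ from it, \eqref{eq:nlw} is a quintic equation with coupling $k^\alpha$.

The exponent $5$ then arises as follows. Let $E$ be the energy in the backward light cone, and let $\delta$ be the flux through its boundary per unit of $k$. The dilation identity confines the energy to a shell of relative thickness $\delta/E$ along the boundary. We show that a shell thinner than $k^{-\alpha/3}\delta^{-2/3}$ cannot hold more energy than $\delta$. This forces $\delta\gtrsim \min(E,E^{3/5}k^{-\alpha/5})$, and for $\alpha\le5$ the cone is emptied. For $\alpha>5$ we build an imploding shell of thickness $1/k$. It is self-similar for the critical scaling, up to parameters which drift like powers of $k$.

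The scheme of the construction is that of \cite{Tao16}: one prescribes the stress-energy tensor, recovers $u$ from an isometric embedding theorem, and defines $F$ last. We also use Nash's spirals \cite{Nash54}, and the fact, familiar from general relativity \cite{Burnett}, that a high frequency wave of negligible amplitude can transport energy along null rays. What is new is the shell, which has no exact self-similarity, and the control of $\Box u$ needed for \eqref{eq:close}.

Theorem \ref{thm:global} is proved in Section \ref{sec:Cauchy}. The shell is constructed in Section \ref{sec:profile}, and Section \ref{sec:blowup} turns it into a solution. A lemma on isometric maps is deferred to an appendix. We write $X\approx Y$ if $X\lesssim Y\lesssim X$.

\section{Cauchy problem}\label{sec:Cauchy}

\subsection{Local identities}
Let $F\in\mathcal F_\alpha$ with $\alpha\le5$. We use the following classical facts, see \cite{Sogge}. Solutions of class $C^2$ are unique in backward light cones. Data in $C_c^\infty$ generate a maximal solution in $H^4\times H^3$, which is $C^2$, and is smooth if $F$ is. If its lifespan $T_*$ is finite, then it is unbounded.

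By finite speed of propagation and time reversal, it is enough to consider radial data in $C_c^\infty$, to assume $T_*<\infty$, and to prove that $u$ is bounded. The support of $u$ stays in a fixed ball and $F$ is bounded below, so the energy controls $\|\nabla u\|_{L^2}$. The radial Sobolev inequality gives
\begin{equation}\label{eq:Strauss}
|u|\lesssim r^{-1/2},\qquad r=|x|.
\end{equation}
We now add a constant to $F$, after which, for all $z\in\R^m$,
\begin{equation}\label{eq:F}
1+F_\alpha\lesssim F,\qquad |f|\lesssim1+|z|^5\ln^\alpha(2+|z|^2),\qquad 4F-z\cdot f\le C.
\end{equation}

We replace $t$ by $T_*-t$. Thus $u$ is defined for $0<t\le T_*$, and the possible singularity lies at $t=r=0$. Fix $h=\min(T_*/3,1/10)$. For $0<\tau\le h$ we introduce the null coordinates
\[
a=\frac{t-\tau-r}2,\qquad b=\frac{t-\tau+r}2,
\]
so that $r=b-a$, $\d_a=\d_t-\d_r$ and $\d_b=\d_t+\d_r$. The function $\psi=ru$ solves
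\begin{equation}\label{eq:psi}
\psi_{ab}=-rf(u),\qquad 0\le a\le b\le h.
\end{equation}
The side $b=h$ lies in $\{h\le t\le3h\}$, where $u$ is bounded in $C^1$. All constants in this section are independent of $\tau$. We set
\[
E(T)=\int_0^T\Big(\frac12|\psi_b|^2+r^2F(u)\Big)(0,b)\,db .
\]

\begin{lemma}[Energy and dilation identities]\label{lem:id}
For $0<T\le h$,
\begin{align}
\int_0^T\Big(\frac12|\psi_a|^2+r^2F(u)\Big)(a,T)\,da&=E(T),\label{eq:en}\\
\int_0^T\Big(\frac a2|\psi_a|^2+Tr^2F(u)\Big)(a,T)\,da&\le\int_0^Tb\,dE(b)+CT^4.\label{eq:dil}
\end{align}
In particular, $E(h)\lesssim1$.
\end{lemma}

\begin{proof}
With $W=r(u\cdot f-2F)$, equation \eqref{eq:psi} gives
\[
\tfrac12\d_b|\psi_a|^2+\d_a(r^2F)=W,\qquad \tfrac12\d_a|\psi_b|^2+\d_b(r^2F)=-W .
\]
The sum of the two left-hand sides is zero, and their combination with weights $a$ and $b$ yields
\[
\d_b\Big(\frac a2|\psi_a|^2+br^2F\Big)+\d_a\Big(\frac b2|\psi_b|^2+ar^2F\Big)=r^2(4F-u\cdot f)\le Cr^2 .
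\]
We integrate both relations over $0\le a\le b\le T$. The terms on the axis $a=b$ cancel, because $r=0$ and $\psi_a=-\psi_b$ there.
\end{proof}

\subsection{Decay of the energy in a cone}
The measure $d\nu=dE(b)+db$ on $[0,h]$ has bounded mass. We measure the flux at scale $T$ by
\[
\delta(T)=\int_0^h\min\Big(\frac bT,\frac Tb\Big)^{1/2}d\nu(b).
\]
Note that $\delta(T)\gtrsim T^{1/2}$ for $T\le h/2$. The next estimate is the source of the exponent $5$.

\begin{lemma}[Energy versus flux]\label{lem:shell}
Let $0<T\le h/2$, $G=\ln^\alpha(1/T)$ and $\delta=\delta(T)$. Then
\[
E(T)\lesssim\delta+G^{1/3}\delta^{5/3}.
\]
\end{lemma}

\begin{proof}
For $0\le\theta\le1/2$, consider the continuous function
\[
H(\theta)=\sup\{|\psi_a(a,b)|\ ;\ 0\le a\le\theta T,\ T\le b\le h\}.
\]
In this region $b/2\le r\le b$, and so
\[
|u(a,b)|\le2|u(0,b)|+2\theta TH(\theta)/b .
\]
Moreover, $\ln^\alpha(2+|u|^2)\lesssim G$ there, by \eqref{eq:Strauss}. Distinguishing which of the two terms above is larger, we obtain from \eqref{eq:F}
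\[
|f(u(a,b))|\lesssim G^{1/6}F(u(0,b))^{5/6}+G\big(\theta TH(\theta)/b\big)^5 .
\]
By H\"older's inequality,
\[
\int_T^hbF(u(0,b))^{5/6}\,db\le\Big(\int_T^hb^{-1/2}d\nu\Big)^{5/6}\Big(\int_T^\infty b^{-3/2}db\Big)^{1/6}\lesssim\delta^{5/6}T^{-1/2}.
\]
We integrate \eqref{eq:psi} in $b$, starting from $b=h$, where $|\psi_a|\lesssim1\lesssim\delta^{5/6}T^{-1/2}$. This gives
\[
H(\theta)\le H_0+CG\theta^5T^2H(\theta)^5,\qquad H_0=CG^{1/6}\delta^{5/6}T^{-1/2}.
\]
Since $G\theta^5T^2H_0^4\approx(\theta G^{1/3}\delta^{2/3})^5$, a continuity argument starting at $\theta=0$ shows that $H(\theta)\le2H_0$ for
\[
\theta=\theta_0\min\big(1,G^{-1/3}\delta^{-2/3}\big),
\]
where $\theta_0$ is a small constant. For this $\theta$,
\[
\int_0^{\theta T}|\psi_a(a,T)|^2\,da\lesssim\theta G^{1/3}\delta^{5/3}\lesssim\delta .
\]
The right-hand side of \eqref{eq:dil} is $O(T\delta)$. Hence the rest of the integral in \eqref{eq:en} is $O(\delta/\theta)$, and the claim follows.
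\end{proof}

\begin{proposition}[Power decay]\label{prop:decay}
There is $\beta_0\in(0,1)$, independent of $\tau$, such that $E(T)\lesssim T^{\beta_0}$ for $0<T\le h$.
\end{proposition}

\begin{proof}
Write $T=e^{-k}$ and $J(k)=\int_0^T\delta(s)\,ds/s$, so that $J'=-\delta(T)$. Fubini's theorem gives $J\lesssim1$ and
\[
2E(T)\le J(k)\le4\big(E(T)+T\big)+2\delta(T).
\]
As $\alpha\le5$, Lemma \ref{lem:shell} implies $J\lesssim|J'|+(k|J'|)^{5/3}$. Therefore $\phi=J^{2/5}$ satisfies, for some $c>0$,
\[
-\phi'\ge c\min(\phi,1/k),\qquad k\ge k_1:=\max\big(\ln(2/h),2/c\big).
\]
If $k\phi>1$ on $[k_1,k_2)$, then $c\ln(k_2/k_1)\le\phi(k_1)\lesssim1$. So there is $k_2\lesssim1$, $k_2\ge k_1$, with $k_2\phi(k_2)\le1$. Wherever $k\phi\le1$ we have $(k\phi)'\le(1-ck)\phi<0$. Thus $k\phi\le1$ and $\phi'\le-c\phi$ for all $k\ge k_2$, and $J$ decays exponentially.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
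By Proposition \ref{prop:decay}, $|\psi(0,b)|^2\le2bE(b)\lesssim b^{1+\beta_0}$ for every $\tau\in(0,h]$. We now use the coordinates with $\tau=0$. In the triangle $0<a\le b\le h/2$, we have shown that
\begin{equation}\label{eq:beta}
|u|\lesssim r^{-\beta}
\end{equation}
for some $\beta\in(0,1/2)$. Pick $0<\eps'<\frac12-\beta$ with $5\beta+\eps'\ne2$. Then $r|f(u)|\lesssim r^{1-5\beta-\eps'}$. Integrating \eqref{eq:psi} from $b=h/2$, we get $|\psi_a|\lesssim r^{-\beta'}$ with $\beta'=\max(0,5\beta+\eps'-2)$. Integrating in $a$ from the axis, we get \eqref{eq:beta} with $\beta'$ in place of $\beta$. Either $\beta'=0$ or $\frac12-\beta'\ge4(\frac12-\beta)$. After finitely many steps we find that $|u|\le M$ in the cone $\{r<t\le h/2\}$, for some $M$.

Truncate $f$ outside $\{|z|\le M+1\}$ to a compactly supported function. Let $\tilde u$ be the global $C^2$ solution of the truncated equation with the same data as $u$ at $t=h/2$. Then $\tilde u=u$ in the above cone. By continuity, $|\tilde u|\le M+1$ in $\{r\le t+d,\ 0<t\le h/2\}$ for some $d>0$, so that $\tilde u=u$ in this larger cone too. Outside of it we use \eqref{eq:Strauss}. Hence $u$ is bounded, which contradicts $T_*<\infty$.
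\end{proof}

\section{Imploding shells}\label{sec:profile}

\subsection{Conservation laws}
From now on $\alpha>5$. We keep the reversed time and the coordinates $a,b$ with $\tau=0$, and work in the cone $0\le r\le t$, for small $t>0$. We look for a radial map $u$ with
\begin{equation}\label{eq:metric}
F_\alpha(u)=V,\qquad du\cdot du=\g:=2P\,da^2+12V\,da\,db+2Q\,db^2,
\end{equation}
where $P,Q,V$ solve the linear system
\begin{equation}\label{eq:cons}
(r^2P)_b+r^2V_a=6rV,\qquad (r^2Q)_a+r^2V_b=-6rV .
\end{equation}
Since $\Box u=u_{ab}+(u_a-u_b)/r$, the relations \eqref{eq:metric} imply
\[
\Box u\cdot u_a=r^{-2}(r^2P)_b-6V/r,\qquad \Box u\cdot u_b=r^{-2}(r^2Q)_a+6V/r .
\]
Together with \eqref{eq:cons} they therefore give
\begin{equation}\label{eq:normal}
\big(\Box u+\nabla F_\alpha(u)\big)\cdot du=0 .
\end{equation}
An error which is normal to the image of $u$ can be removed by changing the potential, as we shall see in Section \ref{sec:blowup}.

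To solve \eqref{eq:cons}, we use the self-similar variables
\[
\varrho=r/t,\qquad y=\varrho^2,\qquad \xi=1-y,
\]
and we denote by $D$ the derivative $t\d_t$ at fixed $y$. Smoothness always refers to the variables $(t,y)$, $0\le y\le1$.

\begin{lemma}[Explicit solutions]\label{lem:explicit}
Given a smooth function $q(t,y)$, define
\begin{equation}\label{eq:YZ}
\begin{aligned}
Y&=y^{-3/2}\int_0^y\sqrt{y'}\,Dq\,dy',\\
Z&=y^{-2}\int_0^y\Big(y'(1-y')q+\frac{y'^2}4(5Y+DY)\Big)dy' .
\end{aligned}
\end{equation}
Then $Y$ and $Z$ are smooth, and \eqref{eq:cons} is solved by
\begin{equation}\label{eq:PQV}
\begin{aligned}
t^3V&=\xi q-Z+yY,\\
t^3P&=(1+\varrho)^2q+Z-\varrho(1+\varrho)Y,\\
t^3Q&=(1-\varrho)^2q+Z+\varrho(1-\varrho)Y .
\end{aligned}
\end{equation}
The corresponding form $\g$ is smooth up to the axis, and
\begin{equation}\label{eq:g}
\begin{aligned}
2t\,\g={}&\big(8\xi^2q+(4-8\xi)Z+8\xi yY\big)\frac{dt^2}{t^2}
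+\big(8Z-8\xi q+(2\xi-6y)Y\big)\frac{dt}t\,dy\\
&+\frac{(1-2\xi)q+2Z-2yY}{y}\,dy^2 .
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
The substitution $y'=\lambda y$ shows that $Y$ and $Z$ are smooth, with $Z=q/2$ at $y=0$. Let $\Phi=\int_0^y\sqrt{y'}q\,dy'$, and put
\[
r^2V=-\frac1{2r^2}\int_0^rr'^2\Phi_{ab}(t,r')\,dr',\qquad r^2(Q+V)=\Phi_b,\qquad r^2(P+V)=-\Phi_a .
\]
Then $2\d_r(r^2V)+4rV=-\Phi_{ab}$, which yields both equations in \eqref{eq:cons}. In the variables $(t,\varrho)$ we have $\Phi_\varrho=2yq$, $D\Phi=\varrho^3Y$, and
\begin{gather}
t\d_a=D-(1+\varrho)\d_\varrho,\qquad t\d_b=D+(1-\varrho)\d_\varrho,\label{eq:frame}\\
t^2\Phi_{ab}=D^2\Phi-D\Phi-2\varrho D\Phi_\varrho-(\xi\Phi_\varrho)_\varrho .\notag
\end{gather}
An integration by parts gives the formula for $V$, and those for $P$ and $Q$ follow from \eqref{eq:frame}. Finally, \eqref{eq:g} results from $2a=t(1-\varrho)$ and $2b=t(1+\varrho)$. The numerator of its last coefficient vanishes at $y=0$.
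\end{proof}

\subsection{Choice of the profile}
Fix an integer $K\ge5$ with $\alpha>5+5/K$. For a small constant $\eta>0$, chosen below, let
\[
k=\ln\frac1t,\qquad \mu=k^{-1/K},\qquad \si=\frac\eta k,\qquad \xi_0=\si^{1+1/K},\qquad \bx=\xi+\xi_0,\qquad s=\frac{\bx}\si .
\]
Up to constants, $\mu$ will be the energy of the shell and $\si$ its relative thickness. We apply Lemma \ref{lem:explicit} with
\begin{equation}\label{eq:q}
q=\frac{\mu w}{\bx},\qquad w=\si+v(s),\qquad v(s)=\frac{s^K}{(1+s)^{K+5/4}} .
\end{equation}

All statements below hold for $k$ large, and $o(\cdot)$ refers to $k\to\infty$, uniformly in $\xi$. For a positive weight $\lambda$, we write $g\in\cS(\lambda)$ if
\[
|D^i(\bx\d_\xi)^jg|\le C_{ij}\lambda\quad\text{for all }i,j\ge0 .
\]
In the coordinates $(k,\ell)$, $\ell=\ln\bx$, we have $\bx\d_\xi=\d_\ell$ and $D=-\d_k+(D\xi_0/\bx)\d_\ell$, where $D\xi_0/\bx\in\cS(1/k)$. So $g\in\cS(\lambda)$ means that all derivatives of $g$ in $(k,\ell)$ are $O(\lambda)$.

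From \eqref{eq:q} we read off that $q\in\cS(q)$, $Dq\in\cS(q/k)$, and
\begin{equation}\label{eq:w}
\bx w\lesssim\si,\qquad \int_0^1w\,d\xi\lesssim\si,\qquad \int_\xi^1q\,d\xi'\lesssim\mu\big(\si\ln k+(1+s)^{-5/4}\big).
\end{equation}
Since $\xi^{1/4}\int_\xi^1(1-\xi')\xi'^{-5/4}d\xi'\to4$ as $\xi\to0$, we can fix $\xi_1\in(0,1/10]$ such that
\begin{equation}\label{eq:xi1}
\int_\xi^1(1-\xi')(\xi/\xi')^{5/4}\,d\xi'\ge3\xi\quad\text{for }0\le\xi\le\xi_1 .
\end{equation}

\begin{lemma}[Estimates near the light cone]\label{lem:layer}
If $\eta$ is small enough, then on $\{\xi\le\xi_1\}$ we have $V\in\cS(V)$, $P\in\cS(P)$, $Q\in\cS(Q)$, and
\[
t^3V\approx\mu w,\qquad P\approx V/\bx,\qquad t^3Q\approx\mu\si,\qquad PQ\ge11V^2 .
\]
\end{lemma}

\begin{proof}
{\bf Step 1.} By \eqref{eq:YZ} and \eqref{eq:w}, for $0\le\xi\le1$ and $i\ge0$,
\[
|D^iY|\lesssim\frac\mu k\big(\si\ln k+(1+s)^{-5/4}\big)\lesssim\mu w .
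\]
In particular,
\begin{equation}\label{eq:Y}
\bx Y=o(\mu\si),\qquad \int_0^1\big(|Y|+|DY|\big)d\xi=o(\mu\si),\qquad Y=o(\mu w)\ \text{ for }s\ge1 .
\end{equation}
On $\{\xi\le\xi_1\}$ we have $\bx\d_\xi(y^{3/2}Y)=-\bx\sqrt y\,Dq\in\cS(\mu w)$, and hence $Y\in\cS(\mu w)$. In the same way, \eqref{eq:w} gives $D^iZ=O(\mu\si)$ and $\bx\d_\xi(y^2Z)\in\cS(\bx\mu w)\subset\cS(\mu\si)$, so $Z\in\cS(\mu\si)$. By \eqref{eq:PQV},
\begin{equation}\label{eq:upper}
t^3V\in\cS(\mu w),\qquad t^3P\in\cS(q),\qquad t^3Q\in\cS(\mu\si).
\end{equation}
It remains to prove the lower bounds.
\smallbreak

\noindent{\bf Step 2.} In the integral defining $Z$ we may replace $\xi q$ by $\bx q=\mu w$, at the cost of $O(\xi_0\mu)=o(\mu\si)$. With \eqref{eq:Y} we obtain
\begin{equation}\label{eq:Z}
Z=\mu\Big(\frac\si2+I+o(\si)\Big),\qquad I=y^{-2}\int_\xi^1(1-\xi')\,v\Big(\frac{\xi'+\xi_0}\si\Big)d\xi' .
\end{equation}
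Clearly $I\le2\si\int_s^\infty v$. The function $s^{5/4}v(s)$ is increasing, so \eqref{eq:xi1} gives $I\ge3\xi v(s)$. With $C_0=1+2\int_0^\infty v$, which does not depend on $\eta$, we conclude that
\begin{equation}\label{eq:Zbounds}
\max\big(\mu\si/3,\,3\xi\mu w\big)\le Z\le C_0\mu\si .
\end{equation}
Since $\bx Y=o(\mu\si)$ and $\bx q\ge\mu\si$, it follows that
\[
t^3P\ge(1-o(1))(1+\varrho)^2q,\qquad t^3Q\ge(1-o(1))\big((1-\varrho)^2q+Z\big).
\]
Thus $t^3P\approx q$ and $t^3Q\approx\mu\si$. As $(1+\varrho)^2\ge3.7$, we also get
\begin{equation}\label{eq:PQ}
t^6PQ\ge(1-o(1))\big(\xi^2q^2+3.7\,qZ\big).
\end{equation}

\noindent{\bf Step 3.} Let $s\ge1$. Then $\xi q=(1-o(1))\mu w$ and $I\le8\si s^{-1/4}$. This implies $I=o(w)$: indeed $I=o(\si)$ for $s\ge\si^{-1/2}$, while $v(s)\gtrsim\si^{5/8}$ for $1\le s\le\si^{-1/2}$. By \eqref{eq:Y} and \eqref{eq:Z},
\[
t^3V=\mu\big(v(s)+\si/2+o(w)\big).
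\]
On the other hand, \eqref{eq:Zbounds} and \eqref{eq:PQ} give $t^6PQ\ge12\mu^2w^2$. This proves the lemma for $s\ge1$.
\smallbreak

\noindent{\bf Step 4.} Let $s\le1$. Here the positivity of $V$ comes from the drift $D\mu=\mu/(Kk)$. The part $\mu\si/\bx$ of $q$ contributes $o(\mu/k)$ to $Y$, and so
\[
y^{3/2}Y=D(\mu I_1)+o(\mu/k),\qquad I_1=\int_s^{(1+\xi_0)/\si}\sqrt{1+\xi_0-\si s'}\;v(s')\frac{ds'}{s'} .
\]
We have $I_1\ge c_0/2$, where $c_0=\int_1^\infty v(s')\,ds'/s'$. Since $D\si=\si/k$ and $v(s)\xi_0/\bx\le\si^{1/K}$,
\[
DI_1=\sqrt y\,v(s)\Big(\frac1k-\frac{D\xi_0}{\bx}\Big)+O\Big(\frac\si k\Big)\ge-o\Big(\frac1k\Big).
\]
Therefore $Y\ge c_0\mu\si/(3K\eta)$. We fix $\eta$ so that $c_0/(3K\eta)\ge2C_0$. Then \eqref{eq:Zbounds} and Step 1 give $yY-Z\approx\mu\si$.

If $\xi\ge\xi_0$, then $\xi q\ge\mu w/2$. If $\xi\le\xi_0$, then $v(s)\le2^K\si$. In both cases $t^3V\approx\mu w$. Moreover, $t^3V\le\mu(v(s)+O(\si))$ and $v(s)\le2^{-K}\le1/32$, whence
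\[
11\,t^6V^2\le\mu^2\big(22\,v(s)^2+O(\si^2)\big)\le\mu^2w .
\]
Finally $qZ\ge\mu^2w/(3s)\ge\mu^2w/3$, so that \eqref{eq:PQ} gives $t^6PQ\ge\mu^2w$.
\end{proof}

Near the light cone, $PQ$ can be much larger than $V^2$. The excess will be carried by a high frequency wave leaving the cone. Let $\chi(\xi)$ be smooth, with $0\le\chi\le1$, $\chi=1$ on $[0,\xi_1/2]$, and support in $[0,\xi_1)$. We define
\[
Q_1=\chi^2\Big(Q-\frac{10V^2}P\Big),\qquad \g_1=\g-2Q_1\,db^2 .
\]
By Lemma \ref{lem:layer}, $Q-10V^2/P\approx Q$ on the support of $\chi$.

\begin{proposition}[Positivity]\label{prop:metric}
For $0\le\xi\le1$ we have $t^3V\approx\mu w$ and $V\in\cS(V)$. In the coordinates $(k,\ell)$, the coefficients of $\g_1$ belong to $\cS(t^2\bx V)$, and
\[
\g_1\gtrsim t^2\bx V\,(dk^2+d\ell^2).
\]
\end{proposition}

\begin{proof}
On $\{\xi\ge\xi_1/2\}$, the functions $q,Y,Z$ divided by $\mu\si$ converge to $1/\xi$, $0$ and $1/2$, together with all their derivatives. Hence $t^3V/(\mu\si)\to1/2$, and by \eqref{eq:g},
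\[
\frac{2t}{\mu\si}\,\g\longrightarrow(2+4\xi)\frac{dt^2}{t^2}-4\,\frac{dt}t\,dy+\frac{dy^2}\xi .
\]
The limit is positive definite, with determinant $2/\xi$. This settles the region $\xi\ge\xi_1$, where $\g_1=\g$.

For $\xi\le\xi_1$ we use the frame $(t\bx\d_a,t\d_b)$. By \eqref{eq:frame}, its matrix with respect to $(D,\d_\ell)$ has entries in $\cS(1)$ and determinant $-4\varrho$. The components of $\g_1$ in this frame are
\[
2t^2\bx^2P,\qquad 6t^2\bx V,\qquad 2t^2(Q-Q_1)=2t^2\Big((1-\chi^2)Q+\frac{10\chi^2V^2}P\Big).
\]
We have $P\approx V/\bx$, and $Q\approx\bx V$ where $\chi\ne1$. So all three components lie in $\cS(t^2\bx V)$ and are comparable to $t^2\bx V$. The lower bound follows because $P(Q-Q_1)\ge10V^2$ and $10>9$.
\end{proof}

\section{Finite time blow-up}\label{sec:blowup}

\begin{proof}[Proof of Theorem \ref{thm:blowup}]
The argument has four steps. Throughout, $\eps_0>0$ is a small multiple of $\eps$, fixed at the end.
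\smallbreak

\noindent{\bf Step 1.} Define $R>0$ by $R^6\ln^\alpha(2+R^2)=V$. Since $k^{-2}\lesssim t^3V\lesssim1$, we have $R^6\approx k^{-\alpha}V$. Also $R\in\cS(R)$, because $\ln R$ is a function of $\ln V$ with bounded derivatives. Let
\[
\Lambda^2=\frac{t^2\bx V}{R^2}\approx k^{\alpha/3}\,\bx\,(\mu w)^{2/3}.
\]
Then
\begin{equation}\label{eq:Lambda}
\Lambda^2\gtrsim k^{\alpha/3}\xi_0(\mu\si)^{2/3}\approx k^{(\alpha-5-5/K)/3}\longrightarrow\infty .
\end{equation}
This is the only place where the assumption $\alpha>5$ is needed. We also note that
\[
t^2\Box=D^2-D-4yD\d_y-4\xi y\d_y^2-6\xi\d_y .
\]
Consequently, in the coordinates $(k,\ell)$,
\[
\cL:=t^2\bx\,\Box=A^{ij}\d_i\d_j+A^i\d_i,\qquad A^{ij},A^i\in\cS(1).
\]

\noindent{\bf Step 2.} The outgoing wave is the complex-valued function
\[
\varphi=Be^{i/b},\qquad B=b^2\chi\sqrt{2(Q-10V^2/P)}\in\cS(t^{1/2}).
\]
It satisfies $|d\varphi|^2=(dB)^2+2Q_1\,db^2$. We claim that
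\begin{equation}\label{eq:dust}
|\Box\varphi|=o(V/R).
\end{equation}
From $r\Box\varphi=(r\varphi)_{ab}$ we get
\[
|\Box\varphi|\le|\Box B|+\frac1r\Big|\d_a\Big(\chi\sqrt{2r^2(Q-10V^2/P)}\Big)\Big| .
\]
The first term is $O(t^{-3/2}k^2)$, whereas $V/R\gtrsim t^{-5/2}k^{-2}$. For the second, the conservation law \eqref{eq:cons} gives $(r^2Q)_a=O(tV)$. Since $V^2/P\in\cS(\bx V)$, we also have $(r^2V^2/P)_a=O(tV)$. Moreover $Q\approx V$ on the support of $\chi'$, and $Q\gtrsim\bx V$ on that of $\chi$. The second term is therefore
\[
O\Big(\frac V{t\sqrt Q}\Big)=O\Big(\frac V{R\Lambda}\Big),
\]
and \eqref{eq:dust} follows from \eqref{eq:Lambda}.
\smallbreak

\noindent{\bf Step 3.} Let $R_1=(R^2-B^2-t^2-r^4)^{1/2}$. Then $R_1=(1+o(1))R$ and $R_1\in\cS(R)$. Consider
\[
\gamma=R_1^{-2}\Big(\g_1-(dB)^2-(dR_1)^2-dt^2-\big(d(r^2)\big)^2\Big).
\]
The four subtracted terms have coefficients in $\cS(R^2)$. By Proposition \ref{prop:metric} and \eqref{eq:Lambda}, the coefficients of $\gamma$ lie in $\cS(\Lambda^2)$, and $\gamma\gtrsim\Lambda^2(dk^2+d\ell^2)$ for $k$ large. Since $\g_1(\d_a,\d_b)=6V$,
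\[
A^{ij}\gamma_{ij}=(6+o(1))\Lambda^2 .
\]
We apply Lemma \ref{lem:sphere} on the domain $\ln\xi_0\le\ell\le\ln(1+\xi_0)$. It provides $t_0>0$ and a smooth map $n$ from
\[
\cD=\{0<t\le t_0,\ 0\le y\le1\}
\]
to the unit sphere of $\R^{80}$, such that $dn\cdot dn=\gamma$ and $|\cL n+6\Lambda^2n|\le(\eps_0+o(1))\Lambda^2$. We set
\[
u=(R_1n,\ \varphi,\ t,\ r^2)\in\R^{80}\times\C\times\R^2=\R^{84}.
\]
By construction $|u|=R$ and $du\cdot du=\g$, so \eqref{eq:metric} holds.

As $|\nabla_{k,\ell}\,n|\lesssim\Lambda$, we have $\cL(R_1n)=R_1\cL n+O(R\Lambda)$. Dividing by $t^2\bx$, we find
\[
\big|\Box(R_1n)+6VR^{-2}R_1n\big|\le(\eps_0+o(1))\,V/R .
\]
The other components of $u$ are $o(R)$, and by \eqref{eq:dust} their d'Alembertians are $o(V/R)$. Furthermore, $\nabla F_\alpha(u)=(6+o(1))VR^{-2}u$. After decreasing $t_0$, we have $R\ge2$ on $\cD$, and the smooth field $N=-\Box u-\nabla F_\alpha(u)$ satisfies
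\begin{equation}\label{eq:N}
|N|\le\eps_0|\nabla F_\alpha(u)|,\qquad N\cdot du=0\quad\text{on }\cD .
\end{equation}
The second relation is \eqref{eq:normal}, extended to $y=0$ by continuity.
\smallbreak

\noindent{\bf Step 4.} The set $\Sigma=u(\cD)$ is closed in $\R^{84}$, because $R\to\infty$ as $t\to0$. Write $z=(z',z'')\in\R^{82}\times\R^2$ and $N=(N',N'')$. Then $\Sigma$ is the graph of a smooth function $z'=U(z'')$, where $z''=(t,r^2)$. We regard $N'$ as a function of $z''$, extend $U$ and $N'$ smoothly to the half-plane $t>0$, and put
\[
L(z)=N'(z'')\cdot\big(z'-U(z'')\big).
\]
On $\Sigma$ we have $L=0$ and, since $N\cdot du=0$, also $\nabla L=N$.

Let $(\beta_j)$ be a locally finite smooth partition of unity on $\R^{84}$ with compact supports. For $d>0$, let $0\le\zeta_d\le1$ be a smooth function equal to $1$ near $\Sigma$ and supported within distance $d$ of $\Sigma$, with $|\nabla\zeta_d|\le C_1/d$. Here $C_1$ is an absolute constant. We define
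\[
F=F_\alpha+\sum_j\beta_j\zeta_{d_j}L .
\]
If $d_j\le1$ is small enough, the support of $\beta_j\zeta_{d_j}$ is a compact subset of the domain of $L$. On this support, by \eqref{eq:N} and continuity,
\[
|\nabla L|\le2\eps_0|\nabla F_\alpha|,\qquad |L|\le2\eps_0d_j|\nabla F_\alpha| .
\]
Decreasing $d_j$ further, we can also ensure that $|L|\le\eps$ there, and that $\sum_j|\zeta_{d_j}L\nabla\beta_j|\le\eps_0|\nabla F_\alpha|$. Then $|F-F_\alpha|\le\eps$ and
\[
|\nabla F-\nabla F_\alpha|\le(3+2C_1)\eps_0|\nabla F_\alpha| .
\]
The choice $\eps_0=\eps/(3+2C_1)$ gives \eqref{eq:close}. We have $F=F_\alpha$ near $0$ and $z\cdot\nabla F\ge6(1-\eps)F_\alpha\ge\frac92F_\alpha$, so $F\in\mathcal F_\alpha$.

Near $\Sigma$ we have $F=F_\alpha+L$, and hence $\Box u+\nabla F(u)=0$ in the cone $r\le t\le t_0$, $t>0$. The functions $u(t_0,\cdot)$ and $-\d_tu(t_0,\cdot)$ are smooth in $r^2$, so they extend to radial data in $C_c^\infty(\R^3)$. As long as the solution with these data exists, it equals $u(t_0-t,x)$ for $|x|\le t_0-t$. Since $|u|=R\to\infty$ at the tip of the cone, this solution blows up no later than at time $t_0$.
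\end{proof}

\appendix

\section{On isometric maps into spheres}

We use the perturbation theorem of Nash \cite{Nash56}, in the form due to G\"unther \cite{Gunther}. Let $\phi_0:\mathbb T^2\to\R^{m_0}$ be smooth and {\it free}, i.e., its five derivatives of orders one and two are linearly independent at each point. Then for every smooth symmetric tensor $h$ with $\|h\|_{C^3}$ small enough, there is a smooth $\phi:\mathbb T^2\to\R^{m_0}$ such that
\[
d\phi\cdot d\phi=d\phi_0\cdot d\phi_0+h,\qquad \|\phi-\phi_0\|_{C^2}\lesssim\|h\|_{C^3}.
\]
The map $\phi_0(X)=3^{-1/2}(e^{iX_1},e^{iX_2},e^{i(X_1+X_2)},e^{i(X_1-X_2)})\in\R^8$ is free and induces the Euclidean metric. After a cut-off, we obtain the following statement.
\begin{itemize}
\item[(N)] Every smooth metric on the unit disc which is close enough to the Euclidean one in $C^3$ is induced, on the disc of radius $1/2$, by a smooth map into $\R^8$ whose $C^2$ norm is bounded by an absolute constant.
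\end{itemize}

\begin{lemma}\label{lem:sphere}
Let $\Omega=\{k\ge k_*,\ \ell_-(k)\le\ell\le\ell_+(k)\}$, where $\ell_\pm$ are Lipschitz and $\ell_+-\ell_-\ge1$. Let $\Lambda>0$ be a function on $\Omega$ with $\nabla\ln\Lambda$ bounded and $\Lambda\to\infty$ as $k\to\infty$. Let $\gamma$ be a smooth metric with $\gamma\gtrsim\Lambda^2\,\mathrm{Id}$, whose derivatives of each order $\ge0$ are $O(\Lambda^2)$. Let $\cL=A^{ij}\d_i\d_j+A^i\d_i$ have coefficients bounded in $C^1$.

Then for every $\eps_0>0$ there are $k_0$ and a smooth map $n:\Omega\cap\{k\ge k_0\}\to\R^{80}$ such that
\[
|n|=1,\qquad dn\cdot dn=\gamma,\qquad \big|\cL n+(A^{ij}\gamma_{ij})n\big|\le\eps_0\Lambda^2 .
\]
\end{lemma}

\begin{proof}
We choose first $\vartheta>0$ small, then $d\ll\vartheta$, and then $k_0$ large. Implicit constants do not depend on these parameters. For $p\in\Z^2$, let $\chi_p(X)=\chi_0(X/d-p)$, where $\chi_0\in C_c^\infty((-1,1)^2)$ and $\sum_p\chi_p^2=1$. Put
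\[
\gamma'=\gamma-\sum_p(d\chi_p)^2 .
\]

Consider $p$ such that the support of $\chi_p$ contains a point $X_p\in\Omega\cap\{k\ge k_0\}$. Let $\gamma_p,\Lambda_p,A_p$ be the values at $X_p$. By Stein's extension theorem \cite[Ch.~VI]{Stein}, $\gamma$ extends smoothly to the unit disc about $X_p$, with derivatives $O(\Lambda_p^2)$. Choose covectors $\omega_1,\omega_2$ with $\gamma_p=\omega_1^2+\omega_2^2$ and $A_p(\omega_1,\omega_2)=0$. Then $\kappa_\pm=\omega_1\pm\omega_2$ satisfy
\begin{equation}\label{eq:kappa}
\gamma_p=\tfrac12(\kappa_+^2+\kappa_-^2),\qquad A_p(\kappa_\pm,\kappa_\pm)=(A^{ij}\gamma_{ij})(X_p).
\end{equation}

Next, let $\gamma''=\gamma_p+\vartheta^{-1}(\gamma'-\gamma_p)$. We change variables by $X=X_p+\lambda\gamma_p^{-1/2}X'$, where $\lambda=Cd\Lambda_p$, and $C$ is so large that the support of $\chi_p$ lies in $\{|X'|<1/2\}$. In the variable $X'$, the metric $\lambda^{-2}\gamma''$ differs from the Euclidean one by
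\[
O\big(\vartheta^{-1}(d+d^{-2}\Lambda_p^{-2})\big)
\]
in $C^3$ of the unit disc. By (N), near the support of $\chi_p$ there is a smooth map $\phi=(\phi_1,\dots,\phi_8)$ inducing $\gamma''$, with $|\nabla_X\phi|\lesssim\Lambda_p$ and $|\nabla_X^2\phi|\lesssim\Lambda_p/d$. Define
\[
n_p=\Big(\sqrt{\tfrac{1-\vartheta}2}\,e^{i\kappa_+\cdot X},\ \sqrt{\tfrac{1-\vartheta}2}\,e^{i\kappa_-\cdot X},\ \sqrt{\tfrac\vartheta8}\,e^{i\sqrt8\phi_1},\dots,\sqrt{\tfrac\vartheta8}\,e^{i\sqrt8\phi_8}\Big)\in\C^{10}.
\]
Then $|n_p|=1$ and $dn_p\cdot dn_p=(1-\vartheta)\gamma_p+\vartheta\gamma''=\gamma'$. On the part of the support of $\chi_p$ lying in $\Omega$, \eqref{eq:kappa} gives
\[
\big|\cL n_p+(A^{ij}\gamma_{ij})n_p\big|\lesssim(\sqrt\vartheta+d)\Lambda^2+\Lambda/d .
\]

Functions $\chi_p$ with $p$ in the same class modulo $2\Z^2$ have disjoint supports. We let $n\in(\C^{10})^4=\R^{80}$ consist of the four sums $\sum\chi_pn_p$, one for each class. Since $|n_p|=1$, we get $|n|=1$ and
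\[
dn\cdot dn=\sum_p\big((d\chi_p)^2+\chi_p^2\gamma'\big)=\gamma .
\]
The derivatives of the cut-offs add $O(\Lambda/d+d^{-2})$ to $\cL n$. With our choice of parameters, the total error is at most $\eps_0\Lambda^2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BuDo} A.~Bulut and B.~Dodson, {\it Global well-posedness for the logarithmically energy-supercritical nonlinear wave equation with partial symmetry}, arXiv:1807.06585.

\bibitem{Burnett} G.~A. Burnett, {\it The high-frequency limit in general relativity}, J. Math. Phys., 30 (1989), pp.~90--96.

\bibitem{CIP} M.~Cadiot, A.~D. Ionescu, and S.~Palasek, {\it Finite-time blow-up for the real-valued defocusing energy-supercritical NLW}, arXiv:2610.06678.

\bibitem{CaSp} R.~Carles and C.~Sparber, {\it On an intercritical log-modified nonlinear Schr\"odinger equation in two spatial dimensions}, arXiv:2006.13523.

\bibitem{CoHa} M.~Colombo and S.~Haffter, {\it Global regularity for the nonlinear wave equation with slightly supercritical power}, arXiv:1911.02599.

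\bibitem{Grillakis} M.~Grillakis, {\it Regularity and asymptotic behaviour of the wave equation with a critical nonlinearity}, Ann. of Math., 132 (1990), pp.~485--509.

\bibitem{Gunther} M.~G\"unther, {\it On the perturbation problem associated to isometric embeddings of Riemannian manifolds}, Ann. Global Anal. Geom., 7 (1989), pp.~69--77.

\bibitem{Nash54} J.~Nash, {\it $C^1$ isometric imbeddings}, Ann. of Math., 60 (1954), pp.~383--396.

\bibitem{Nash56} J.~Nash, {\it The imbedding problem for Riemannian manifolds}, Ann. of Math., 63 (1956), pp.~20--63.

\bibitem{Roy} T.~Roy, {\it Global existence of smooth solutions of a 3D log-log energy-supercritical wave equation}, Anal. PDE, 2 (2009), pp.~261--280.

\bibitem{SWZ} F.~Shao, D.~Wei, and Z.~Zhang, {\it On blow-up for the supercritical defocusing nonlinear scalar wave equation}, arXiv:2610.19757.

\bibitem{ShSt} J.~Shatah and M.~Struwe, {\it Geometric wave equations}, Courant Lecture Notes in Mathematics, vol.~2, 1998.

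\bibitem{Shih} H.-W. Shih, {\it Some results on scattering for log-subcritical and log-supercritical nonlinear wave equations}, Anal. PDE, 6 (2013), pp.~1--24.

\bibitem{Sogge} C.~D. Sogge, {\it Lectures on nonlinear wave equations}, International Press, 1995.

\bibitem{Stein} E.~M. Stein, {\it Singular integrals and differentiability properties of functions}, Princeton University Press, 1970.

\bibitem{Struwe} M.~Struwe, {\it Globally regular solutions to the $u^5$ Klein--Gordon equation}, Ann. Scuola Norm. Sup. Pisa Cl. Sci., 15 (1988), pp.~495--513.

\bibitem{Tao07} T.~Tao, {\it Global regularity for a logarithmically supercritical defocusing nonlinear wave equation for spherically symmetric data}, J. Hyperbolic Differ. Equ., 4 (2007), pp.~259--265.

\bibitem{Tao16} T.~Tao, {\it Finite-time blowup for a supercritical defocusing nonlinear wave system}, Anal. PDE, 9 (2016), pp.~1999--2030.

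\end{thebibliography}

\end{document}
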